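\documentclass[10pt,twocolumn,aps,prl,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Volume law and pairwise entanglement of Hubble spheres after inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the leading entanglement carried by a free massless scalar field in the radiation era that follows inflation, working in the continuum and with all angular momenta. We prove that the vacuum-subtracted entropy of a bounded region is finite, and that for large regions of any shape it is given by counting the pairs created during inflation. For a Hubble sphere that left the horizon $N$ e-folds before the end of inflation it grows as $e^{3N}$, with a coefficient that tends to $4/9$ for fast reheating. We then consider two such spheres, the would-be sites of two Primordial Black Holes (PBH), with centres $\delta$ Hubble radii apart. For $2<\delta<4$ their distillable entanglement is asymptotically a fraction $(4-\delta)^3(\delta^2+2\delta-4)/(320\,\delta)$ of that entropy. For $\delta>4$ the mutual information of all their shift-invariant observables is bounded independently of $N$.
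\end{abstract}
\maketitle

\section{I. Introduction}

Entropy is a notion shared by gravity, quantum field theory and information theory. The area of a black hole measures an entropy \cite{Bek}, the entanglement entropy of the vacuum is proportional to an area \cite{Sred}, and in de Sitter space the expansion adds UV-finite terms to it \cite{MP}. Cosmology gives these ideas a concrete setting, because inflation leaves a light field in a squeezed state made of pairs with opposite momenta. Brandenberger, Mukhanov and Prokopec assigned an entropy density to this state by coarse graining \cite{BMP}. The state itself is pure, so it is a separate question how much entropy a region of space has, and with what that region is entangled.

Espinosa-Portal\'es and Garc\'ia-Bellido asked this question for the Hubble sphere in the radiation era \cite{EG}. With an ansatz for splitting the isotropic modes, they obtained a subdominant UV-finite entropy per mode that is linear in the number of e-folds and logarithmic in the radius. They proposed that PBH trap this entanglement. Two problems were left open: the sum over angular momenta, and the share of the entanglement that lies between two PBH. They later estimated the mutual information of distant regions perturbatively \cite{EG2}.

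Lattice computations have shown that a volume term appears once inflation ends \cite{KS,BKPT}. Khlebnikov and Sheoran \cite{KS} related it numerically to the coarse-grained entropy and pointed out the analogy with a quantum quench. For separate regions, studies with one local mode on each side have found enhanced correlations but no enhanced entanglement \cite{MV,RAB}.

The expected answer after a quench is given by the quasiparticle picture of Calabrese and Cardy \cite{CC}, extended to higher dimensions in \cite{CLM}: one counts the pairs that have exactly one member in the region. It has been derived for free chains \cite{FC} and for lattice strips, which reduce to chains \cite{YAC}. It has been used as a model for other shapes \cite{shapes}, for the negativity \cite{AC} and in analogue cosmology \cite{FB}. Cotler {\em et al.} checked it numerically for a scalar field in a sphere, and singled out its derivation from field theory as an open problem \cite{CHMM}. We know of no such derivation for bounded regions of a three-dimensional continuum field. After inflation there is the further difficulty that the occupation numbers diverge as $k^{-4}$ in the infrared.

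We give that derivation here, and use it to solve both problems of \cite{EG} at leading order for the free field. There are three results. Eq.~(\ref{main1}) is the vacuum-subtracted entropy of a large region of any shape. Eq.~(\ref{main2}) is the distillable entanglement of two regions, obtained from matching upper and lower bounds. Eq.~(\ref{main3}) bounds the mutual information, uniformly in the number of e-folds, for regions whose past light cones are disjoint at the end of inflation.

Sections II and III introduce the entanglement measures and the quantum state. Section IV computes the entropy due to a band of momenta, using a localization estimate that is proved in section V. Section VI removes the band limits and arrives at the volume law. Section VII treats two regions, section VIII applies the results to PBH, and section IX concludes.

\section{II. Entanglement of local observables}

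Let $\Phi$ be a massless, minimally coupled field in a flat FLRW universe with conformal time $\eta$ and $\cH=a'/a$. The field $\chi=a\Phi$ obeys
\begin{equation}\label{eom}
\chi''-\nabla^2\chi-U\chi=0,\qquad U=a''/a .
\end{equation}
At a given time, a pair of test functions $u=(f,g)$ defines the observable
\begin{equation}
O[u]=\int d^3x\,(f\chi+g\chi')=\int d^3x\,(h\chi+g\Pi),
\end{equation}
where $\Pi=\chi'-\cH\chi$ and $h=f+\cH g$. The constant mode of $\Phi$ drops out of the action and has a divergent variance in the Bunch-Davies vacuum. We therefore keep the observables that are invariant under $\Phi\to\Phi+{\rm const}$:
\begin{equation}\label{shift}
\int d^3x\,h=0 .
\end{equation}
No IR regulator is then needed. We return to the constant mode at the end of section VI.

By a region $A$ we mean a bounded open set whose boundary has zero volume. Let $V_A$ be the space of real pairs $f,g\in C_c^\infty(A)$ that satisfy (\ref{shift}). Two regions $A$, $B$ will always have disjoint closures, and to their union we assign $V_A\oplus V_B$. The commutator is non-degenerate on $V_A$. Hence any finite set of test functions lies in a finite-dimensional subspace $F\subset V_A$ on which it is non-degenerate. We call such an $F$ a subsystem. It is a finite set of oscillators and has an ordinary von Neumann entropy $S(F)$, as in \cite{BS}.

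A centred Gaussian state defines Hermitian forms on complex test functions,
\begin{equation}\label{Mdef}
M_\lambda[u]=(1+\lambda)\langle O^\dagger O\rangle+(1-\lambda)\langle OO^\dagger\rangle ,
\end{equation}
for $0\le\lambda<1$. The covariance is $\Gamma=M_0$, and
\begin{equation}\label{Mlow}
(1-\lambda)\Gamma\le M_\lambda\le2\Gamma .
\end{equation}
In a Williamson basis of $F$, with symplectic eigenvalues $\nu_j\ge1$, one has $\det M_\lambda=\prod_j(\nu_j^2-\lambda^2)$. The entropy is $\sum_jG((\nu_j-1)/2)$, where
\begin{equation}
G(n)=(n+1)\ln(n+1)-n\ln n .
\end{equation}
Direct integration gives
\begin{equation}\label{Gint}
G\Big(\frac{\nu-1}{2}\Big)=\frac12\int_0^1d\lambda\,\ln\frac{\nu^2-\lambda^2}{1-\lambda^2}.
\end{equation}
The entropies of two Gaussian states therefore differ by
\begin{equation}\label{logdet}
\begin{aligned}
&S(F)-S'(F)=\frac12\int_0^1d\lambda\,D_F(M_\lambda,M'_\lambda),\\
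&D_F(M,M')=\ln\big({\det}_FM/{\det}_FM'\big).
\end{aligned}
\end{equation}
This integral representation is known; see \cite{RRBLT}. It is useful here because $D_F$ is independent of the basis and monotone in the forms. Suppose that $M\le M'+X$ with $X\ge0$, and that $M'\ge\mu Q$ with $\mu>0$ and $Q>0$. The min-max principle gives
\begin{equation}\label{minmax}
D_F(M,M')\le\sum_j\ln(1+x_j/\mu),
\end{equation}
where $x_j$ are the eigenvalues of $X$ relative to $Q$ on $F$.

We mark by a superscript $0$ the Minkowski vacuum of $\chi$ in the radiation era. The UV-finite entropy of a region is
\begin{equation}\label{DSdef}
\Delta S(A)=\lim_{j\to\infty}\big[S(F_j)-S^0(F_j)\big],
\end{equation}
where $F_j$ is an increasing sequence of subsystems whose union is dense in $V_A$ for the norm $\Gamma^0$. We will show that the limit exists and is the same for all such sequences.

For two regions, the mutual information $I(A\!:\!B)$ and the distillable entanglement $E_D(A\!:\!B)$ are the suprema of the usual quantities over subsystems $F_A\subset V_A$, $F_B\subset V_B$. Recall that $E_D$ is the rate, per copy of the state, at which local operations and classical communication yield maximally entangled pairs. We measure it in nats. It satisfies
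\begin{equation}\label{hash}
S(F_A)-S(F_A\oplus F_B)\le E_D\le\tfrac12I .
\end{equation}
The lower bound is the hashing inequality \cite{DW}, which extends to oscillators with finite entropies by truncating the local Fock spaces. The upper bound holds because the squashed entanglement lies between $E_D$ and $I/2$ \cite{CW}.

We also need a bound on $I$. Choose $\Gamma$-orthonormal bases of $F_A$ and $F_B$ in which the cross block of $\Gamma$ is diagonal. Its entries $1>c_1\ge c_2\ge\dots\ge0$ are the canonical correlations. Deleting this block from $M_\lambda$ gives the form of the product of the two marginals. That form is at most $M_\lambda+X$, where $X$ has eigenvalue $c_j$ on the difference of the two $j$-th basis vectors and vanishes on the orthogonal complement of these differences. On the same vector $\Gamma$ has eigenvalue $1-c_j$. We apply (\ref{Mlow}), (\ref{logdet}) and (\ref{minmax}), together with $\int_0^1d\lambda\ln[1+x/(1-\lambda)]=G(x)$, and find
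\begin{equation}\label{MIbound}
I(F_A\!:\!F_B)\le\frac12\sum_jG\Big(\frac{c_j}{1-c_j}\Big).
\end{equation}

\section{III. The squeezed state in the radiation era}

Inflation ends at $\eta=0$, and we use comoving units in which $a_eH_e=1$ at that time. We take $a=a_e/(1-\eta)$ for $\eta\le0$ and $a''=0$ for $\eta\ge\eta_r$. The reheating history in between is arbitrary but fixed, with $a$ smooth and $a'>0$ everywhere. The Bunch-Davies mode functions are
\begin{equation}\label{modes}
\sqrt{2k}\,\chi_k=
\begin{cases}
\big(1+\frac{i}{k(1-\eta)}\big)e^{-ik\eta}, & \eta\le0,\\[2pt]
\alpha_ke^{-ik\eta}+\beta_ke^{ik\eta}, & \eta\ge\eta_r .
\end{cases}
\end{equation}
The coefficients are continuous for $k>0$. We write $n_k=|\beta_k|^2=|\alpha_k|^2-1=\sinh^2\tau_k$.

For $k\le1$, both $\chi_k$ and $\chi_k'$ are $O(k^{-3/2})$ at $\eta=0$, and hence at $\eta_r$. Thus $\beta_k=O(k^{-2})$. Moreover $(a\Pi_k)'=-k^2a\chi_k$ and $\Pi_k(0)=-i\sqrt{k/2}$. For $\eta\ge0$ and $k\le1$ this gives
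\begin{equation}\label{IRmodes}
|\chi_k|\le C(1+\eta)k^{-3/2},\quad|\Pi_k|\le C(1+\eta)^2k^{1/2},
\end{equation}
while $\cH\le C/(1+\eta)$.

For large $k$ we use the WKB series $e^{-ik\eta}\sum_j(ik)^{-j}y_j$, with $y_0=1$ and $2y_{j+1}'=y_j''-Uy_j$, matched to (\ref{modes}) for $\eta\le0$. Truncated at order $j$, it solves the mode equation on $[0,\eta_r]$ up to $O(k^{-j})$. It has purely positive frequency after $\eta_r$, where all the $y_j$ are constant. Duhamel's formula then gives $\beta_k=O(k^{-j-1})$. In particular
\begin{equation}\label{beta}
|\beta_k|\le Ck^{-2}(1+k)^{-2},\qquad e^{2\tau_k}-1\le Ck^{-4}.
\end{equation}
The coarse-grained entropy density \cite{BMP} is therefore finite:
\begin{equation}\label{sdef}
s=\int\frac{d^3k}{(2\pi)^3}\,G(n_k).
\end{equation}

The annihilation operators of the radiation era are $b_{\vec k}=\alpha_ka_{\vec k}+\beta_k^*a^\dagger_{-\vec k}$. With a tilde for the unitary Fourier transform,
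\begin{equation}\label{vpm}
\begin{aligned}
O[u]&=\int d^3k\,\big(v_+b^\dagger_{\vec k}+v_-b_{-\vec k}\big),\\
v_\pm&=e^{\pm ik\eta}\big(k^{-1/2}\tilde f\pm ik^{1/2}\tilde g\big)/\sqrt2 .
\end{aligned}
\end{equation}
Inserting this in (\ref{Mdef}), with $v=(v_+,v_-)^T$ and $\nu_k=1+2n_k$, we get
\begin{equation}\label{symbol}
M_\lambda[u]=\int d^3k\;v^\dagger
\begin{pmatrix}\nu_k+\lambda&2\alpha_k\beta_k^*\\2\alpha_k^*\beta_k&\nu_k-\lambda\end{pmatrix}v .
\end{equation}
At $\lambda=0$ the matrix has eigenvalues $e^{\pm2\tau_k}$. Its determinant is $1-\lambda^2$, as in the vacuum.

We study the dilated regions $A_R=\{R\vec x:\vec x\in A\}$ at times $\eta\ge\eta_r$, in the limit
\begin{equation}\label{limit}
R=e^N\to\infty,\qquad\eta/R\to\theta\in[0,\infty).
\end{equation}
Here $N$ counts the e-folds of inflation that remained when the scale $R$ left the horizon. The comoving Hubble radius is $\eta+{\rm const}$, so the Hubble sphere is the case of the unit ball with $\theta=1$. Positive constants $c$, $C$ may depend on the shapes, on the background and on a bound for $\eta/R$, but never on $R$ or $F$.

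\section{IV. Computing the entropy of a momentum band}

In this section and the next we fix $\lambda<1$ and $0<\epsilon<1$, and constants may depend on both. Let $\sigma$ be the indicator function of the band $\epsilon\le k\le1/\epsilon$. Let $M^\epsilon_\lambda$ be the form (\ref{symbol}) with $\beta_k$ set to zero outside the band.

We map test functions to $\xi=J(\tilde f,\tilde g)^T\in L^2(\mathbb R^3;\mathbb C^2)$, with
\begin{equation}
J=\frac{\diag(\sqrt{1+\lambda},\sqrt{1-\lambda})}{\sqrt2}
\begin{pmatrix}k^{-1/2}&ik^{1/2}\\k^{-1/2}&-ik^{1/2}\end{pmatrix}.
\end{equation}
Then $M^0_\lambda=\|\xi\|^2$ and $M^\epsilon_\lambda=\langle\xi,(1+T^\dagger YT)\xi\rangle$, where $T=\diag(e^{ik\eta},e^{-ik\eta})$ and
\begin{equation}
Y=2\sigma\begin{pmatrix}\frac{n_k}{1+\lambda}&\frac{\alpha_k\beta_k^*}{\sqrt{1-\lambda^2}}\\[4pt]
\frac{\alpha_k^*\beta_k}{\sqrt{1-\lambda^2}}&\frac{n_k}{1-\lambda}\end{pmatrix}.
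\end{equation}
We have $\det(1+Y)=1$, and the spectrum of $Y$ lies in a compact subinterval of $(-1,\infty)$.

Let $P$ be the orthogonal projector onto the closed complex span of the image of $V_{A_R}$. Let $\one_R$ denote multiplication by the indicator function of $A_R$ in position space. These operators differ because $J$ is non-local. Section V shows that they agree to leading order on the band:
\begin{equation}\label{loc}
\|(P-\one_R)\sigma\|_2^2=o(R^3).
\end{equation}
We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $\|\cdot\|_1$ for the trace norm. Since $\|\one_R\sigma\|_2^2=CR^3$ and $P-\one_R=P(P-\one_R)+(P-\one_R)\one_R$, it follows that
\begin{equation}\label{loc1}
\begin{aligned}
\|PT^\dagger YTP\|_1&\le CR^3,\\
\|\sigma(P-\one_R)\sigma\|_1&=o(R^3).
\end{aligned}
\end{equation}
The projectors onto the images of the $F_j$ converge strongly to $P$, and determinants are continuous in trace norm. Therefore $D_{F_j}(M^\epsilon_\lambda,M^0_\lambda)$ converges to
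\begin{equation}
D^\epsilon_\lambda=\Tr\ln(1+PT^\dagger YTP).
\end{equation}

We evaluate this through its moments, as in the classical proofs of Szeg\H{o}-type theorems \cite{Widom}. By (\ref{loc1}), replacing $P$ by $\one_R$ in $\Tr(PT^\dagger YT)^l$ costs $o(R^3)$. Replacing $\one_R$ by $w_R(\vec x)=w(\vec x/R)$, with $w\in C_c^\infty$ and $0\le w\le1$, costs at most $C_lR^3\|\one_A-w\|_{L^1}$. The momentum-space kernel of $Tw_RT^\dagger$ is a diagonal matrix with entries
\begin{equation}
(2\pi)^{-3/2}R^3\,\tilde w\big(R(\vec k-\vec k')\big)\,e^{\pm i\eta(k-k')} .
\end{equation}
For $\vec k-\vec k'=\vec p/R$ the phases tend to $e^{\pm i\theta\hat k\cdot\vec p}$. The product $\tilde w(\vec p)e^{\pm i\theta\hat k\cdot\vec p}$ is the Fourier transform of $w(\vec x\pm\theta\hat k)$.

We write the trace as an integral over one momentum $\vec k$ in the band and $l-1$ rescaled differences $\vec p_j$. This produces a factor $R^3$ and an integrand bounded by $C\sigma\prod_{j<l}|\tilde w(\vec p_j)|$. As $Y$ is continuous almost everywhere, dominated convergence gives
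\begin{equation}\label{moments}
\begin{aligned}
&R^{-3}\Tr(Tw_RT^\dagger Y)^l\to\int\frac{d^3x\,d^3k}{(2\pi)^3}\tr(WY)^l,\\
&W=\diag\big(w(\vec x+\theta\hat k),\,w(\vec x-\theta\hat k)\big).
\end{aligned}
\end{equation}
Now let $w\to\one_A$, so that $W$ becomes a projector. The function $x^{-1}\ln(1+x)$ is a uniform limit of polynomials on the relevant interval. By the first bound in (\ref{loc1}), we conclude that
\begin{equation}
R^{-3}D^\epsilon_\lambda\to\int\frac{d^3x\,d^3k}{(2\pi)^3}\ln\det(1+WYW).
\end{equation}

The points $\vec x\pm\theta\hat k$ are the positions of the two members of a pair created at $\vec x$. If neither lies in $A$, the integrand vanishes. If both do, it vanishes because $\det(1+Y)=1$. If only one does, it equals $\ln[(\nu_k\pm\lambda)/(1\pm\lambda)]$ on the band. Each of these last two cases occupies a volume $|A|-|A\cap(A+2\theta\hat k)|$. We denote its average over directions by
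\begin{equation}\label{VA}
\cV_A(\theta)=|A|-\int\frac{d\Omega}{4\pi}\,|A\cap(A+2\theta\hat k)| .
\end{equation}
The result for the band is
\begin{equation}\label{band}
R^{-3}D^\epsilon_\lambda\to\cV_A(\theta)\int\frac{d^3k}{(2\pi)^3}\,\sigma\ln\frac{\nu_k^2-\lambda^2}{1-\lambda^2}.
\end{equation}

\section{V. Mode localization}

We now prove (\ref{loc}), which takes the place of the splitting ansatz of \cite{EG}. Dropping the condition (\ref{shift}) changes $P$ by a projector of rank at most one, or two for a pair of regions. We may therefore drop it in this section.

Take $w_1\in C_c^\infty(A)$, and $w_2\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $A$. A band-limited function is smooth, so its product with $w_{1R}$ is a test function in $A_R$. Its product with $1-w_{2R}$ is $L^2$-orthogonal to all such test functions. This means that
\begin{equation}
\begin{aligned}
(1-P)\,Jw_{1R}J^{-1}\sigma&=0,\\
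P\,(J^\dagger)^{-1}(1-w_{2R})J^\dagger\sigma&=0 .
\end{aligned}
\end{equation}
From $P-\one_R=P(1-\one_R)-(1-P)\one_R$ we then get
\begin{equation}\label{locsplit}
\begin{aligned}
\|(P-\one_R)\sigma\|_2\le{}&\|(\one_R-Jw_{1R}J^{-1})\sigma\|_2\\
&+\|(\one_R-(J^\dagger)^{-1}w_{2R}J^\dagger)\sigma\|_2 .
\end{aligned}
\end{equation}

The factors of $J$ can be removed. For any $w\in C_c^\infty$, the quantity $R^{-3}\|(Jw_RJ^{-1}-w_R)\sigma\|_2^2$ equals
\begin{equation}
\begin{aligned}
\int\frac{d^3k\,d^3k'}{(2\pi)^3}\,&\sigma(k)\,R^3\big|\tilde w\big(R(\vec k'-\vec k)\big)\big|^2\\
&\times\|J(k')J(k)^{-1}-1\|_2^2 .
\end{aligned}
\end{equation}
For $k$ in the band, the last factor tends to zero uniformly as $\vec k'\to\vec k$. It is bounded by the locally integrable function $C(k'+1/k')$. Since $\tilde w$ decays faster than any power, the integral tends to zero as $R\to\infty$. The same argument applies to $(J^\dagger)^{-1}$.

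The right-hand side of (\ref{locsplit}) is thus at most
\begin{equation}
CR^{3/2}\sum_{i=1,2}\|\one_A-w_i\|_{L^2}+o(R^{3/2}).
\end{equation}
Both norms can be made arbitrarily small because $\partial A$ has zero volume. This proves (\ref{loc}).

\section{VI. Mode counting and the volume law}

It remains to control the momenta outside the band, uniformly in $F$ and integrably as $\lambda\to1$. In this section constants do not depend on $\epsilon$ or $\lambda$. We count modes by a sampling argument, in the spirit of the singular value estimates of Birman and Solomyak \cite{BiSo}.

Set $\kappa=k+1/R$. By a weight we mean a positive function $m(\kappa)$ with $|d\ln m/d\ln\kappa|\le10$. Its values at $\vec k$ and $\vec k'$ differ at most by a factor $(1+R|\vec k-\vec k'|)^{10}$. We write $m_0=m(1/R)$ and $\|f\|_m^2=\int d^3k\,m|\tilde f|^2$.

Fix $w\in C_c^\infty$ equal to $1$ on $A$ and supported inside a cube of side $\ell_0$. Let $\vec q$ run over the lattice $(2\pi/\ell_0R)\mathbb Z^3$. A function $f$ supported in $A_R$ equals $w_Rf$, and it also equals $w_R$ times its own Fourier series. Hence
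\begin{equation}
\begin{aligned}
\tilde f(\vec k)&=\frac{R^3}{(2\pi)^{3/2}}\int d^3k'\,\tilde w\big(R(\vec k-\vec k')\big)\tilde f(\vec k')\\
&=\frac{(2\pi)^{3/2}}{\ell_0^3}\sum_{\vec q}\tilde w\big(R(\vec k-\vec q)\big)\tilde f(\vec q).
\end{aligned}
\end{equation}
We apply the Cauchy-Schwarz inequality to both lines, and let the rapid decay of $\tilde w$ absorb the variation of the weight. This gives
\begin{gather}
\|f\|_m^2\asymp R^{-3}\sum_{\vec q}m\,|\tilde f(\vec q)|^2,\label{sample}\\
\sup_{k\le1/R}\big(|\tilde f|^2+R^{-2}|\nabla\tilde f|^2\big)\le CR^3\|f\|_m^2/m_0,\label{sup}
\end{gather}
where $\asymp$ means that the ratio lies between $c$ and $C$.

By (\ref{sup}), a sufficiently small ball $k<c/R$ carries at most half of $\|f\|_m^2$. Outside this ball $k\asymp\kappa$, and inside it (\ref{sup}) controls any integrable singularity. Therefore
\begin{equation}\label{power}
\int d^3k\,m\,(k/\kappa)^r|\tilde f|^2\asymp\|f\|_m^2
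\end{equation}
for each fixed $r>-3$, and also for $r=-3$ if $\tilde f(0)=0$.

We compare all covariances with the forms
\begin{equation}
Q_m[u]=\|f\|^2_{m/\kappa}+\|g\|^2_{m\kappa}.
\end{equation}
Let $m_*=\kappa^4/(1+\kappa)^4$. By (\ref{beta}), $e^{-2\tau_k}\ge c\,m_*(k/\kappa)^4$. Eqs.~(\ref{Mlow}) and (\ref{power}) then give
\begin{equation}\label{lower}
M_\lambda,\;M^\epsilon_\lambda,\;M^0_\lambda\;\ge\;c\,(1-\lambda)\,Q_{m_*}.
\end{equation}

For the upper bound, consider first $k\le1/R$. The integrand of $\Gamma$ is $|\tilde h\chi_k+\tilde g\Pi_k|^2$ plus the same term with conjugate mode functions. Since $\tilde h(0)=0$, Eqs.~(\ref{IRmodes}) and (\ref{sup}) give
\begin{equation}
\begin{aligned}
|\tilde h\chi_k+\tilde g\Pi_k|&\le\frac{C}{\sqrt k}\sup_{k\le1/R}\big(R|\nabla\tilde f|+|\nabla\tilde g|+R|\tilde g|\big)\\
&\le CR^3k^{-1/2}\,(Q_m/m_0)^{1/2}.
\end{aligned}
\end{equation}
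Squaring and integrating,
\begin{equation}\label{IR}
\Gamma\big|_{k\le1/R}\le CR^4\,Q_m/m_0 .
\end{equation}
By (\ref{sup}) the vacuum obeys the same bound. For $k\ge1/R$, the matrix in (\ref{symbol}) differs from its vacuum value by at most $e^{2\tau_k}-1\le C\kappa^{-4}$. Combining the two ranges, for $R\ge1/\epsilon$ we obtain
\begin{equation}\label{upper}
\begin{aligned}
\pm(M_\lambda-M^0_\lambda)&\le CQ_{\kappa^{-4}},\\
\pm(M_\lambda-M^\epsilon_\lambda)&\le CQ_{\zeta\kappa^{-4}}.
\end{aligned}
\end{equation}
Here
\begin{equation}
\zeta=\frac{\epsilon}{\epsilon+\kappa}+\frac{\epsilon\kappa}{1+\epsilon\kappa}
\end{equation}
is at least $1/3$ outside the band, never exceeds $2$, and tends to zero pointwise as $\epsilon\to0$.

By (\ref{sample}), $Q_m$ and $Q_{m_*}$ are comparable to forms that are diagonal in the same variables $\tilde f(\vec q)$, $\tilde g(\vec q)$. On any $F$, the ordered eigenvalues of $Q_m$ relative to $Q_{m_*}$ are then at most $C$ times the ordered lattice values of $m/m_*$, each listed twice. We insert (\ref{lower}) and (\ref{upper}) in (\ref{minmax}), in both directions. The weights vary by a bounded factor on each lattice cell, so the sum is bounded by an integral:
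\begin{equation}\label{tail}
\begin{aligned}
&R^{-3}|D_F(M_\lambda,M^\epsilon_\lambda)|\\
&\quad\le C\int_0^\infty d\kappa\,\kappa^2\ln\Big[1+\frac{C\zeta(1+\kappa)^4}{(1-\lambda)\kappa^8}\Big].
\end{aligned}
\end{equation}
The right-hand side is independent of $F$ and $R$. It tends to zero as $\epsilon\to0$ by dominated convergence. With $\zeta$ replaced by $1$, the same argument gives
\begin{equation}\label{dom}
R^{-3}|D_F(M_\lambda,M^0_\lambda)|\le C(1-\lambda)^{-3/4}.
\end{equation}

These bounds finish the computation. At fixed $R$ the lattice values of $\kappa^{-4}/m_*$ are summable, so $M_\lambda-M^0_\lambda$ is trace class relative to $M^0_\lambda$. Thus $D_{F_j}(M_\lambda,M_\lambda^0)$ converges to the logarithm of a Fredholm determinant, $D_\lambda$, which does not depend on the sequence $F_j$. By (\ref{dom}) it is finite and we may integrate over $\lambda$. Hence the limit (\ref{DSdef}) exists and equals $\frac12\int_0^1d\lambda\,D_\lambda$.

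Next we take $R\to\infty$ and then $\epsilon\to0$. By (\ref{tail}), $R^{-3}D_\lambda$ tends to the right-hand side of (\ref{band}) with $\sigma=1$. We integrate over $\lambda$ using (\ref{dom}) and (\ref{Gint}). For every region, in the limit (\ref{limit}),
\begin{equation}\label{main1}
\boxed{\;\Delta S(A_R)=\big[s\,\cV_A(\theta)+o(1)\big]R^3\;}
\end{equation}
with $s$ and $\cV_A$ given by (\ref{sdef}) and (\ref{VA}).

Two extensions follow from the proof. First, one may keep the constant mode, by dropping (\ref{shift}) and putting the modes below some $k_0\le1/R$ in the vacuum. This adds to (\ref{IR}) the rank-one form $CR^2|\tilde h(0)|^2\ln k_0^{-1}$. By (\ref{sup}) and (\ref{minmax}), the resulting error in the entropy is $O(\ln R+\ln\ln k_0^{-1})$. So (\ref{main1}) still holds when $\ln\ln k_0^{-1}=o(R^3)$.

Second, the background entered only through the continuity of $\alpha_k$, $\beta_k$ and the bounds (\ref{beta}) and (\ref{IR}). The last one follows directly from (\ref{sup}) if $n_k=O(1/k)$. Thus (\ref{main1}) also holds for the three-dimensional boundary state quench studied numerically in \cite{CHMM}, where $n_k$ is a Planck distribution.

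\section{VII. Entanglement between two regions}

We begin with the correlations of the scale-covariant forms
\begin{equation}
\|f\|_{(r)}^2=\int d^3k\,k^r|\tilde f|^2,\qquad r=1,-1,-3,
\end{equation}
restricted to functions of zero mean when $r=-3$. By (\ref{power}) with $R=1$, on a bounded set they are equivalent to the Sobolev norms of order $r/2$. Between $A$ and $B$ their kernels are multiples of $|\vec x-\vec y|^{-4}$, $|\vec x-\vec y|^{-2}$ and $\ln|\vec x-\vec y|$. These are smooth near $\bar A\times\bar B$. The cross form is therefore compact, and its singular values $c_j$ decay faster than any power of $j$.

Moreover $c_1<1$. Indeed, by compactness $c_1$ is attained in the completed spaces, and $c_1=1$ would give a non-zero distribution supported both in $\bar A$ and in $\bar B$. The sum in (\ref{MIbound}) is thus finite. It is unchanged by dilations, which multiply each form by a constant, and it can only decrease on subspaces.

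The vacuum covariance is $\|f\|_{(-1)}^2+\|g\|_{(1)}^2$, so $I^0(A_R\!:\!B_R)\le C$. The mutual information increases with the subsystems. We can therefore choose dense increasing sequences along which both $I$ and $I^0$ approach their suprema, and then
\begin{equation}
I=I^0+\Delta S(A_R)+\Delta S(B_R)-\Delta S(A_R\cup B_R).
\end{equation}
Eq.~(\ref{main1}) gives
\begin{equation}\label{MI}
\begin{aligned}
I(A_R\!:\!B_R)&=\big[2s\,\cV_{AB}(\theta)+o(1)\big]R^3,\\
\cV_{AB}(\theta)&=\int\frac{d\Omega}{4\pi}\,|A\cap(B+2\theta\hat k)| .
\end{aligned}
\end{equation}

We now show that all of this correlation can be distilled, by constructing the shared pairs. Fix $\epsilon$, and open sets $A_0$, $B_0$ whose closures lie in $A$, $B$. Let $K$ run over the cubes of the grid $\ell\mathbb Z^3$ contained in the band, and take $\ell'<\ell$. Choose real windows $\phi_K\in C_c^\infty(K)$ with $\phi_{-K}(\vec k)=\phi_K(-\vec k)$ and
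\begin{equation}
\sum_{\vec z\in\mathbb Z^3}\phi_K(\vec k+\ell'\vec z)^2=\ell'^{-3}.
\end{equation}
The functions $\phi_Ke^{-i\vec k\cdot\vec y}$, with $\vec y\in(2\pi/\ell')\mathbb Z^3$, are then orthonormal. They define independent oscillators
\begin{equation}
b^\dagger_{K,\vec y}=\int d^3k\,\phi_K(\vec k)\,e^{-i\vec k\cdot\vec y}\,b^\dagger_{\vec k}.
\end{equation}
Suppose that $\alpha_k$ and $\beta_k$ are replaced in each cube by their values at its centre. The state of these oscillators becomes a product of pure two-mode squeezed states of $(K,\vec y)$ with $(-K,\vec y)$, each with marginal entropy $G(n_K)$. By orthonormality, the true covariance matrix differs from this ideal one, in operator norm, by at most a constant times the largest variation of $n_k$ and $\alpha_k\beta_k^*$ in a cube. That variation tends to zero with $\ell$.

Keep the $O(R^3)$ labels $(K,\vec y)$ such that
\begin{equation}\label{select}
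\vec y/R+\theta\hat k\in A_0,\qquad\vec y/R-\theta\hat k\in B_0
\end{equation}
for all $\vec k\in\bar K$. Assign $(K,\vec y)$ to $A$ and its partner $(-K,\vec y)$ to $B$. No oscillator is assigned twice, since $A_0$ and $B_0$ are disjoint.

By (\ref{vpm}), the test functions of $b^\dagger_{K,\vec y}$ are integrals of smooth amplitudes supported in $K$, with phase $\vec k\cdot(\vec x-\vec y)-k\eta$. Take $w\in C_c^\infty(A)$ equal to $1$ near $\bar A_0$. For large $R$, wherever $w_R\ne1$ the gradient $\vec x-\vec y-\eta\hat k$ of this phase has modulus at least $c(R+|\vec x|)$. Repeated integration by parts shows that multiplying by $w_R$ changes the test functions by less than any power of $1/R$, in every Schwartz seminorm. An equally small multiple of a bump function in $A_R$ restores (\ref{shift}). We do the same in $B$.

By (\ref{IRmodes}) and (\ref{beta}), on pairs that obey (\ref{shift}) the norm defined by $\Gamma$ is bounded by a power of $R$ times a Schwartz seminorm. The covariance and commutator matrices of the $O(R^3)$ oscillators therefore change by $o(1)$ in operator norm. The real and imaginary parts of the new test functions span strictly local subsystems $F_A$ and $F_B$.

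The numbers $\pm1/\nu_j$ are the eigenvalues of the Hermitian matrix $\Gamma^{-1/2}i\Omega\,\Gamma^{-1/2}$, where $i\Omega$ is the commutator matrix. The ideal $\Gamma$ is bounded above and below by constants that depend only on $\epsilon$. Weyl's inequality shows that each $\nu_j$ is uniformly close to its ideal value. For large $R$, it follows that
\begin{equation}
S(F_A)-S(F_A\oplus F_B)\ge\sum_{(K,\vec y)}\big[G(n_K)-\omega(\ell)\big],
\end{equation}
where $\omega(\ell)\to0$ as $\ell\to0$ at fixed $\epsilon$. The points $\vec y$ have density $(\ell'/2\pi)^3$. We take in turn $R\to\infty$, $\ell'\to\ell$ and $\ell\to0$, then let $A_0$, $B_0$ exhaust $A$, $B$, and finally let $\epsilon\to0$. By (\ref{select}) and Fatou's lemma, the lower limit of the sum divided by $R^3$ is at least $s\cV_{AB}$. In view of (\ref{MI}), the two bounds in (\ref{hash}) meet:
\begin{equation}\label{main2}
\boxed{\;E_D(A_R\!:\!B_R)=\big[s\,\cV_{AB}(\theta)+o(1)\big]R^3\;}
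\end{equation}

If the distance between $A$ and $B$ exceeds $2\theta$, then $\cV_{AB}=0$ and a much stronger statement holds. Choose $\theta'>\theta$ so that the $\theta'$-neighbourhoods $A'$, $B'$ still have disjoint closures. Eq.~(\ref{eom}) has unit propagation speed and respects the shift symmetry. For large $R$, every observable of $A_R$ at time $\eta$ is therefore a shift-invariant observable of $A'_R$ at $\eta=0$, and likewise for $B$.

At $\eta=0$, Eq.~(\ref{modes}) gives $\sqrt{2k}\,(\tilde h\chi_k+\tilde g\Pi_k)=\tilde h+i\tilde\rho/k$, with $\rho=h+\nabla^2g$. The Bunch-Davies covariance is thus
\begin{equation}
\Gamma[u]=\|h\|_{(-1)}^2+\|\rho\|_{(-3)}^2 .
\end{equation}
The function $\rho$ has zero mean and is supported in the same region as $u$. The canonical correlations are then bounded by those of the forms $r=-1$ and $r=-3$ between $A'$ and $B'$, which do not depend on $R$. By (\ref{MIbound}),
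\begin{equation}\label{main3}
\boxed{\;I(A_R\!:\!B_R)\le C\quad\text{if }{\rm dist}(A,B)>2\theta\;}
\end{equation}

For two unit balls whose centres are a large distance $\delta$ apart, the constant decays. Because $\rho$ has zero mean, we may subtract from $\ln|\vec x-\vec y|$ its values with either argument at the corresponding centre, and add back its value at both centres. Both kernels and all their derivatives are then $O(\delta^{-2})$. Hence $c_j\le C\delta^{-2}j^{-2}$, and (\ref{MIbound}) gives
\begin{equation}\label{far}
I\le C\,\delta^{-2}\ln\delta ,
\end{equation}
uniformly in $R$.

\section{VIII. Phenomenological implications. Pairs of PBH}

Two unit balls with centres a distance $z\le2$ apart overlap in a volume
\begin{equation}\label{lens}
\Lambda(z)=\frac{\pi}{12}(4+z)(2-z)^2 .
\end{equation}
For a sphere, (\ref{VA}) then gives $\cV_A=2\pi(\theta-\theta^3/3)$ for $\theta\le1$ and $\cV_A=4\pi/3$ for $\theta\ge1$. This is the curve predicted by the quasiparticle model \cite{CLM}. A comoving sphere has no volume term just after reheating, and its entropy saturates precisely at horizon re-entry. For the Hubble sphere,
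\begin{equation}\label{hubble}
\Delta S_H=\Big[\frac{4\pi}{3}s+o(1)\Big]e^{3N}.
\end{equation}
Each strongly squeezed mode contributes $G(n_k)\simeq2\tau_k$, in agreement with the linear growth per mode found in \cite{EG}. The sum over all modes, however, grows as $R^3$ and not as $\ln R$.

The coefficient has a simple limit for fast reheating. Let $\eta_r\to0$, after $N\to\infty$, with the total variation of $U$ bounded. Matching (\ref{modes}) at $\eta=0$ gives $\beta_k\to1/(2k^2)$. The WKB estimate of section III with $j=1$ involves only that total variation, so $|\beta_k|\le Ck^{-2}$ uniformly. By dominated convergence and two integrations by parts,
\begin{equation}
\begin{aligned}
s&\to\frac{1}{6\pi^2}\int_0^\infty\frac{dk}{k^2}\ln(1+4k^4)\\
&=\frac{1}{6\pi^2}\int_0^\infty\frac{16k^2\,dk}{1+4k^4}=\frac{1}{3\pi}.
\end{aligned}
\end{equation}
In this limit $\Delta S_H\simeq\frac49e^{3N}$. For reheating at $10^{15}$\,GeV and re-entry at the QCD epoch, $e^N\sim5\times10^{15}$ and $\Delta S_H\sim6\times10^{46}$.

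A black hole with the horizon mass has entropy $S_{\rm PBH}=\pi/(G_NH^2)$, and for fast reheating $H=H_ee^{-2N}$. Hence
\begin{equation}
\frac{\Delta S_H}{S_{\rm PBH}}\simeq\frac{4}{9\pi}\,G_NH_e^2\,e^{-N}.
\end{equation}
The conclusion of \cite{EG} that the entanglement is far below the Bekenstein entropy thus survives the sum over all modes.

Consider now two Hubble spheres whose centres are $\delta>2$ Hubble radii apart. In (\ref{MI}), the distance $z$ between the centres of $A$ and $B+2\hat k$ is distributed as $z\,dz/(4\delta)$ on $[\delta-2,\delta+2]$. For $\delta\le4$ we get $\cV_{AB}=(4\delta)^{-1}\int_{\delta-2}^2dz\,z\Lambda(z)$. Eqs.~(\ref{main2}) and (\ref{hubble}) give
\begin{equation}\label{fraction}
\lim_{N\to\infty}\frac{E_D}{\Delta S_H}=\frac{(4-\delta)^3(\delta^2+2\delta-4)}{320\,\delta}.
\end{equation}
This is the fraction asked for in \cite{EG}, and it does not depend on the reheating history. It tends to $1/20$ as the spheres approach contact, equals $11/960$ at $\delta=3$, and vanishes at $\delta=4$. For $\delta>4$ the entanglement remains bounded as $N\to\infty$, by (\ref{main3}), and at large distance it is bounded by (\ref{far}).

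The estimate of \cite{EG2} for distant Hubble spheres grows instead as a power of $e^N$. It is perturbative, averages over the squeezing phases and includes the constant mode. Eq.~(\ref{main3}) excludes any such growth for shift-invariant observables in the exact state.

These statements concern the field on the FLRW background at horizon re-entry; we have not modelled the collapse. If the collapse acts as a local unitary on the contents of each Hubble sphere, as assumed in \cite{EG}, the two PBH inherit (\ref{fraction}). The upper bounds survive any local operations on the two spheres. In this picture, the free field entangles two PBH formed at the same time extensively only if they form less than four Hubble radii apart.

\section{IX. Conclusions and outlook}

We have derived the leading entanglement structure of a free massless field after inflation, with no lattice and no ansatz for the splitting of modes. The UV-finite entropy of the Hubble sphere equals, to leading order, the coarse-grained entropy of the particles it contains. Neighbouring Hubble spheres share a definite fraction of it as distillable entanglement, although they are spatially separated. This is compatible with the negative results for single local modes \cite{MV,RAB}. The extensive entanglement resides in wave packets much smaller than the regions, and it appears only when the members of each pair have travelled apart after inflation.

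Several questions remain. We have not determined the size of the corrections to (\ref{main1}) and (\ref{main2}), nor the crossover near $\delta=4$, and we do not claim that the exponent in (\ref{far}) is optimal. The derivation assumes free propagation at the speed of light, so it describes a decoupled field and not the perturbations of the radiation fluid. It would be natural to extend it to gravitons, with their gauge constraints, and to follow the wave packets of section VII through an actual collapse.

\end{document}
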